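\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\PP}{\mathfrak P}

\title{Vector-Valued Jack Polynomials from One Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Dunkl and Luque states that the nonsymmetric vector-valued Jack polynomials can be computed along the paths of a Yang--Baxter graph. We give a short proof of the whole theorem, starting from the definitions. Since the parameter $\alpha$ is transcendental, an eigenfunction whose eigenvalues are $\alpha v[i]$ plus rational numbers must have $v$ as its greatest exponent. It is therefore determined by its coefficient of $x^v$, and it suffices to follow this coefficient along the graph. We do not need the commutativity of the Cherednik--Dunkl operators, their diagonal entries in positive degree, or the simplicity of their spectrum.
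\end{abstract}

\noindent{\it Mathematics Subject Classification:} 05E05; 05E10; 33C52.

\section{Introduction}

Vector-valued Jack polynomials are simultaneous eigenfunctions of the Cherednik--Dunkl operators $\xi_1,\dots,\xi_N$, acting on polynomials with values in an irreducible module of the symmetric group $\Sym_N$. They are due to Griffeth \cite{Gr}, who worked with the groups $G(r,p,N)$. Dunkl and Luque \cite{DL} arranged their computation in a directed graph $G_\lambda$, as Lascoux \cite{Las} had done in the scalar case. The main theorem of their paper \cite[Theorem~4.1]{DL} says that each path produces an eigenfunction with prescribed eigenvalues and leading monomial, that the result depends only on the end of the path, that these polynomials form a basis, and that the arrows called falls produce zero.

We know of three approaches to this basis. Griffeth \cite[Section~5]{Gr} starts from the commutativity of the $\xi_i$, a theorem of Dunkl and Opdam \cite{DO}. He shows that the operators are triangular, computes their diagonal entries by means of conjugates of the Jucys--Murphy elements, and checks that the joint spectrum is simple. This gives the eigenfunctions, and the recursion is derived afterwards. Dunkl \cite{Du} presents this proof for $\Sym_N$. Gorsky, Simental and Vazirani \cite{GSV} use instead a Mackey filtration of the standard modules of the rational Cherednik algebra; see \cite{BW} for induced modules in the Macdonald case.

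The third approach, that of \cite{DL}, is an induction along a path. Knop and Sahi \cite[Section~4]{KS} had remarked in the scalar case that such an induction makes commutativity unnecessary. The argument of \cite{DL} still uses the simplicity of the spectrum. It also uses the assertion, stated without proof in \cite[Proposition~3.8]{DL}, that the operations of the graph carry the leading monomial of any polynomial to a leading monomial. This assertion is false in that generality (Example~\ref{ex:order}).

The proof below keeps the induction along a path, but carries only the eigenvalues and one coefficient. Everything else comes from Lemma~\ref{lem:key}, whose idea is as follows. Suppose that $f\xi_i=(\alpha v[i]+c[i])f$ with $c[i]$ rational, and let $u$ be a maximal exponent of $f$. Then $\alpha(v[i]-u[i])+c[i]$ is an eigenvalue of a rational matrix. There is no need to know this matrix: its eigenvalues are algebraic, so $u=v$. This one observation gives the leading monomial, the independence of the path and the vanishing at the falls. The only result that we quote is that Young's formulas define a representation, which is needed to state the theorem.

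Section~\ref{s:graph} describes the graph and its vertices. Section~\ref{s:poly} treats the operators and proves Lemma~\ref{lem:key}. The theorem is stated and proved in Section~\ref{s:jack}. The conventions are those of \cite{DL}. In particular all operators act on the right, and a product of operators is applied from left to right.

\section{The Yang--Baxter graph of a partition}\label{s:graph}

\subsection{Vectors and tableaux}

Let $\alpha$ be transcendental over $\Q$. We write $v[i]$ for the $i$th entry of a vector. Permutations are multiplied by $(\sigma\pi)[i]=\sigma[\pi[i]]$ and act on vectors by $(v\pi)[i]=v[\pi[i]]$. Let $s_{ij}$ be the transposition of $i$ and $j$, let $s_i=s_{i,i+1}$, and let $\theta=s_1\cdots s_{N-1}=[2,\dots,N,1]$. Put
\[
v\Psi=[v[2],\dots,v[N],v[1]+1],\qquad
\zeta\Psi^\alpha=[\zeta[2],\dots,\zeta[N],\zeta[1]+\alpha].
\]

For $v\in\N^N$, the \emph{rank permutation} $\sigma_v$ numbers the positions of $v$ by decreasing entries, ties being broken from left to right. Equivalently, it ranks the numbers $v[i]-i/N$ in decreasing order. Passing to $v\Psi$ rotates these numbers and adds $1/N$ to each of them. Exchanging two unequal neighbours in $v$ does not affect any tie. Hence
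\begin{equation}\label{eq:rank}
\sigma_{v\Psi}=\sigma_v\theta,\qquad\text{and}\qquad \sigma_{vs_i}=\sigma_vs_i\quad\text{if }v[i]\ne v[i+1].
\end{equation}
Equal neighbours have consecutive ranks: if $v[i]=v[i+1]$ and $k=\sigma_v[i]$, then
\begin{equation}\label{eq:tie}
\sigma_v[i+1]=k+1,\qquad \sigma_vs_i=s_k\sigma_v.
\end{equation}

Fix a partition $\lambda$ of $N$. A \emph{reverse standard tableau} (RST) is a filling of its diagram by $1,\dots,N$ which decreases along rows and columns. Their set is $\Tab_\lambda$, and $\tau_\lambda$ is the RST in which $N,N-1,\dots,1$ are entered column by column. The content $\CT_\tau[k]$ is the column index minus the row index of the box of $k$ in $\tau$. Let $\tau^{(k,l)}$ be the filling $\tau$ with $k$ and $l$ exchanged, and set
\[
b_\tau[k]=\frac1{\CT_\tau[k]-\CT_\tau[k+1]}.
\]
If $k$ and $k+1$ lie in adjacent boxes, then $b_\tau[k]=\pm1$ and $\tau^{(k,k+1)}$ is not an RST. Otherwise one of them has a larger column index and a smaller row index than the other. Then $0<|b_\tau[k]|\le\frac12$, and $\tau^{(k,k+1)}$ is an RST with content vector $\CT_\tau s_k$.

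\subsection{The graph and its vertices}

\begin{Definition}[{\cite[Section~2.2]{DL}}]
The graph $G_\lambda$ is generated from the \emph{root} $(\tau_\lambda,\CT_{\tau_\lambda},0^N,\mathrm{id})$ by drawing the following arrows from each vertex $(\tau,\zeta,v,\sigma)$. In the last two cases $\tau'=\tau^{(\sigma[i],\sigma[i+1])}$.
\begin{enumerate}\itemsep=0pt
\item An \emph{affine arrow} $\Psi$ to $(\tau,\zeta\Psi^\alpha,v\Psi,\sigma\theta)$.
\item A \emph{step} $s_i$ to $(\tau,\zeta s_i,vs_i,\sigma s_i)$, if $v[i]<v[i+1]$.
\item A \emph{jump} $s_i$ to $(\tau',\zeta s_i,v,\sigma)$, if $v[i]=v[i+1]$, $\tau'$ is an RST and $\CT_\tau[\sigma[i]]\ge\CT_\tau[\sigma[i+1]]+2$.
\item A \emph{fall} $s_i$ to a terminal vertex $\varnothing$, if $v[i]=v[i+1]$ and $\tau'$ is not an RST.
\end{enumerate}
All paths start at the root.
\end{Definition}

\begin{Proposition}\label{prop:vertices}
The vertices other than $\varnothing$ are exactly the tuples
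\[
(\tau,\ \alpha v+\CT_\tau\sigma_v,\ v,\ \sigma_v),\qquad v\in\N^N,\quad \tau\in\Tab_\lambda.
\]
\end{Proposition}

\begin{proof}
The root has this form, and affine arrows, steps and jumps preserve it by \eqref{eq:rank} and \eqref{eq:tie}. Conversely, denote such a tuple by $(v,\tau)$. We trace it back to the root.

If $v\ne0^N$, let $i$ be the last index with $v[i]>0$. When $i<N$, a step leads from $(vs_i,\tau)$ to $(v,\tau)$. When $i=N$, an affine arrow leads to $(v,\tau)$ from a vector with smaller sum. Repeating this, we arrive at $(0^N,\tau)$.

If $\tau\neq\tau_\lambda$, some $k+1$ has a larger column index than $k$, since otherwise $N,\dots,1$ would fill the columns in order. Then $\CT_\tau[k+1]\ge\CT_\tau[k]+2$, and a jump leads from $(0^N,\tau^{(k,k+1)})$ to $(0^N,\tau)$. Going back along this jump increases the content vector lexicographically, so the process ends, necessarily at $\tau_\lambda$.
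\end{proof}

\section{Vector-valued polynomials}\label{s:poly}

\subsection{Coefficients and leading monomials}

Scalars are taken in $\Q(\alpha)$ or in any field containing it. The space $V_\lambda$ with basis $\Tab_\lambda$ is a right $\Sym_N$-module under Young's seminormal formulas \cite{Mu}:
\begin{equation}\label{eq:young}
\tau s_k=b\,\tau+e\,\tau^{(k,k+1)},\qquad b=b_\tau[k],\qquad
e=\begin{cases}0&\text{if }b=\pm1,\\ 1&\text{if }0<b\le\frac12,\\ 1-b^2&\text{otherwise.}\end{cases}
\end{equation}
Let $M_\lambda$ be the space of polynomials $f=\sum_u x^u\otimes f_u$ in $x_1,\dots,x_N$ with coefficients $f_u\in V_\lambda$. We call $u$ an \emph{exponent} of $f$ if $f_u\ne0$. Permutations act on both factors, $(x^u\otimes w)\pi=x^{u\pi}\otimes w\pi$; this operator is written $\pi\otimes\pi$ in \cite{DL}. The operator $\Psi=\theta x_N$ applies $\theta$ and then multiplies by $x_N$. Thus
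\begin{equation}\label{eq:coef}
(f\pi)_{u\pi}=f_u\pi,\qquad (f\Psi)_{u\Psi}=f_u\theta.
\end{equation}

Write $u\prec v$ if $u\neq v$ and $u[1]+\dots+u[r]\le v[1]+\dots+v[r]$ for all $r$, and let $v^+$ be the decreasing rearrangement of $v$. Exponents are partially ordered by
\[
u\lhd v\quad\Longleftrightarrow\quad u^+\prec v^+,\ \text{ or }\ u^+=v^+\text{ and }u\prec v.
\]
The elements $x^{v,\tau}=x^v\otimes\tau\sigma_v$ form a basis of $M_\lambda$. We say that $f$ has \emph{leading monomial} $x^{v,\tau}$ if $f_v$ is a nonzero multiple of $\tau\sigma_v$ and all other exponents $u$ of $f$ satisfy $u\lhd v$.

\begin{Example}\label{ex:order}
The operations of the graph do not preserve this order. Take the trivial module. For $N=3$ the polynomial $x_3^2+x_1x_2$ has leading monomial $x_3^2$, but its image under $\Psi$ has the two incomparable exponents $[0,2,1]$ and $[1,0,2]$. For $N=4$ one has $[0,3,2,1]\lhd[1,2,3,0]$, but $s_1$ sends these vectors to $[3,0,2,1]$ and $[2,1,3,0]$, which are incomparable. Both parts of \cite[Proposition~3.8]{DL} therefore fail for general polynomials. We shall read the leading monomial from the eigenvalues instead.
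\end{Example}

\subsection{Cherednik--Dunkl operators}

The Dunkl operators and the Cherednik--Dunkl operators (denoted $\tilde\xi_i$ in \cite{DL}) are
\[
(p\otimes w)\mathfrak D_i=\frac{\partial p}{\partial x_i}\otimes w+\frac1\alpha\sum_{j\ne i}\frac{p-ps_{ij}}{x_i-x_j}\otimes ws_{ij},
\qquad
\xi_i=\alpha x_i\mathfrak D_i-\alpha-\sum_{j<i}s_{ij}.
\]
Substituting $x_ip$ for $p$ in the first formula gives
\begin{equation}\label{eq:xi}
\xi_i=\alpha E_i+\sum_{j\ne i}R_{ij}^{\max(i,j)},
\end{equation}
where, for $m\in\{i,j\}$,
\[
(x^u\otimes w)E_i=u[i]\,x^u\otimes w,\qquad
(p\otimes w)R_{ij}^m=\frac{x_i\,p-x_m\,(ps_{ij})}{x_i-x_j}\otimes ws_{ij}.
\]

The next proposition and its corollary are classical: see \cite{Op,KS} for the scalar case and \cite{Gr,DL} in general. Part~3 is Murphy's theorem \cite{Mu}, and its link with part~1 is familiar from \cite{OV}. Formula \eqref{eq:xi} makes the proofs short, since one only has to see what happens to $\max(i,j)$.

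\begin{Proposition}\label{prop:rel}
For $1\le i\le N$, $1\le k<N$ and $\tau\in\Tab_\lambda$:
\begin{enumerate}\itemsep=0pt
\item $s_k\xi_i=\xi_{s_k[i]}s_k+\delta_{i,k}-\delta_{i,k+1}$;
\item $\Psi\xi_i=(\xi_{\theta[i]}+\alpha\delta_{i,N})\Psi$;
\item $(1\otimes\tau)\xi_i=\CT_\tau[i]\,(1\otimes\tau)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A permutation $\pi$ relabels the indices: $\pi E_i=E_{\pi[i]}\pi$ and $\pi R_{ij}^m=R_{\pi[i],\pi[j]}^{\pi[m]}\pi$.

1. The transposition $s_k$ sends the maximum of a pair to the maximum of its image, except for the pair $\{k,k+1\}$. By definition $R_{ij}^j=R_{ij}^i+s_{ij}$. So the exceptional term in $s_k\xi_is_k$ is
\[
R_{k+1,k}^k=R_{k+1,k}^{k+1}+s_k\quad\text{if }i=k,\qquad
R_{k,k+1}^k=R_{k,k+1}^{k+1}-s_k\quad\text{if }i=k+1.
\]
Hence $s_k\xi_is_k=\xi_{s_k[i]}+(\delta_{i,k}-\delta_{i,k+1})s_k$.

2. Let $m$ be the largest element of $\{i,j\}\setminus\{N\}$, so that $\theta[m]=\max(\theta[i],\theta[j])$. Then
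\[
x_NE_i=(E_i+\delta_{i,N})x_N,\qquad x_NR_{ij}^{\max(i,j)}=R_{ij}^mx_N.
\]
The second identity is clear if $N\notin\{i,j\}$, and otherwise it follows from $(x_Np)s_{ij}=x_m(ps_{ij})$. Multiply both identities on the left by $\theta$, relabel, and sum as in \eqref{eq:xi}.

3. Write $\tau$ for $1\otimes\tau$. By \eqref{eq:xi}, $\xi_N$ kills constants, and $\CT_\tau[N]=0$. If the assertion holds for the index $k+1$ and all tableaux, then part~1 and \eqref{eq:young} give
\[
\tau\xi_ks_k=\tau s_k\xi_{k+1}+\tau
=(b\,\CT_\tau[k+1]+1)\,\tau+e\,\CT_\tau[k]\,\tau^{(k,k+1)}
=\CT_\tau[k]\,\tau s_k .
\]
So it holds for $k$.
\end{proof}

For a vector $\zeta$ let $M(\zeta)=\{f\in M_\lambda: f\xi_i=\zeta[i]f\text{ for all }i\}$.

\begin{Corollary}\label{cor:inter}
Let $f\in M(\zeta)$. Then $f\Psi\in M(\zeta\Psi^\alpha)$. If $\zeta[k]\ne\zeta[k+1]$ and $\gamma=1/(\zeta[k+1]-\zeta[k])$, then $f(s_k+\gamma)\in M(\zeta s_k)$.
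\end{Corollary}

\begin{proof}
The first assertion is part~2 of Proposition~\ref{prop:rel}. For the second, put $\zeta'=\zeta s_k$. Since $\delta_{i,k}-\delta_{i,k+1}=\gamma(\zeta'[i]-\zeta[i])$, part~1 gives
\[
f(s_k+\gamma)\xi_i=\zeta'[i]fs_k+\gamma(\zeta'[i]-\zeta[i])f+\gamma\zeta[i]f=\zeta'[i]\,f(s_k+\gamma).\qedhere
\]
\end{proof}

\subsection{The greatest exponent of an eigenfunction}

\begin{Lemma}\label{lem:key}
Let $v\in\N^N$, $c\in\Q^N$ and $f\in M(\alpha v+c)$. Then every exponent $u$ of $f$ satisfies $u\unlhd v$. Moreover, if $f_v=0$ then $f=0$.
\end{Lemma}

\begin{proof}
We first check the standard fact that $\xi_i$ never raises an exponent. Let $\{i,j\}=\{k,l\}$ with $k<l$. The polynomial factor of $(x^u\otimes w)R_{ij}^l$ is
\[
\delta_{i,k}\,x^u\pm x_l\,\frac{x^u-x^{us_{kl}}}{x_k-x_l}
=\delta_{i,k}\,x^u\pm\sum_{a\le t<d}x^{u_t}.
\]
Here $a\le d$ are the numbers $u[k]$, $u[l]$ in increasing order, and $u_t$ is $u$ with its entries in positions $k,l$ replaced by $t$, $a+d-t$. The vector $u_a$ is $u$ with these two entries sorted increasingly, so $u_a\unlhd u$. For $a<t<d$ the two entries have moved strictly closer with the same sum, so $u_t^+\prec u^+$. Hence
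\begin{equation}\label{eq:block}
(x^u\otimes w)\xi_i=x^u\otimes w(\alpha u[i]+A_{u,i})+\text{terms with exponents}\lhd u,
\end{equation}
where $A_{u,i}$ is some integer combination of transpositions.

Now suppose that $f\neq0$, and let $u$ be any maximal exponent of $f$. By \eqref{eq:block}, only the term $x^u\otimes f_u$ contributes to the coefficient of $x^u$ in $f\xi_i$. Thus
\[
f_uA_{u,i}=\bigl(\alpha(v[i]-u[i])+c[i]\bigr)f_u,\qquad f_u\ne0.
\]
The matrix of $A_{u,i}$ on $V_\lambda$ is rational, so its eigenvalues are algebraic over $\Q$. As $\alpha$ is transcendental, $u[i]=v[i]$ for every $i$. So $v$ is the only maximal element of the finite nonempty set of exponents of $f$. Both assertions follow.
\end{proof}

\section{Nonsymmetric vector-valued Jack polynomials}\label{s:jack}

A polynomial $J_\PP$ is attached to each path $\PP$ in $G_\lambda$. The empty path gives $1\otimes\tau_\lambda$. An arrow leaving $(\tau,\zeta,v,\sigma)$ acts on the current polynomial by
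\[
\Psi\quad\text{if its label is }\Psi,\qquad\quad
s_i+\frac1{\zeta[i+1]-\zeta[i]}\quad\text{if its label is }s_i.
\]
The denominator is not zero, by Proposition~\ref{prop:vertices}. Indeed, for a step it involves $\alpha$, and for a jump or a fall \eqref{eq:tie} gives
\begin{equation}\label{eq:b}
\frac1{\zeta[i+1]-\zeta[i]}=-b_\tau[k],\qquad k=\sigma[i].
\end{equation}

\begin{Theorem}[{\cite[Theorem~4.1]{DL}}]\label{thm:main}
Let $\PP$ be a path in $G_\lambda$.
\begin{enumerate}\itemsep=0pt
\item If $\PP$ ends at $(\tau,\zeta,v,\sigma)$, then $J_\PP\xi_i=\zeta[i]J_\PP$ for all $i$, and $J_\PP$ has leading monomial $x^{v,\tau}$, with coefficient $1$.
\item In this case $J_\PP$ depends only on the end of $\PP$; call it $J_{v,\tau}$. The polynomials $J_{v,\tau}$, for $v\in\N^N$ and $\tau\in\Tab_\lambda$, form a basis of $M_\lambda$.
\item If $\PP$ ends at $\varnothing$, then $J_\PP=0$.
\end{enumerate}
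\end{Theorem}

\begin{proof}
At each vertex $(\tau,\zeta,v,\sigma)$ we have $\sigma=\sigma_v$ and $\zeta\in\alpha v+\Q^N$, so Lemma~\ref{lem:key} applies to $M(\zeta)$. We show by induction on the length of a path $\PP$ ending at this vertex that
\begin{equation}\label{eq:claim}
J_\PP\in M(\zeta)\qquad\text{and}\qquad (J_\PP)_v=\tau\sigma.
\end{equation}
For the empty path this is part~3 of Proposition~\ref{prop:rel}. Suppose that $f=J_\PP$ satisfies \eqref{eq:claim}, and let $g$ be obtained from $f$ by one more arrow. Corollary~\ref{cor:inter} gives the eigenvalue equations for $g$, and \eqref{eq:coef} gives the required coefficient as follows.

\emph{Affine arrow.} Here $g_{v\Psi}=f_v\theta=\tau\sigma\theta$.

\emph{Step.} Since $v\lhd vs_i$, the lemma gives $f_{vs_i}=0$. Hence $g_{vs_i}=f_vs_i=\tau\sigma s_i$.

\emph{Jump or fall.} Here $vs_i=v$. With $k=\sigma[i]$, equations \eqref{eq:b}, \eqref{eq:tie} and \eqref{eq:young} give
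\[
g_v=\tau\sigma(s_i-b_\tau[k])=\tau(s_k-b_\tau[k])\sigma=
\begin{cases}\tau^{(k,k+1)}\sigma&\text{for a jump,}\\ 0&\text{for a fall.}\end{cases}
\]

This proves \eqref{eq:claim}, and part~1 follows from the lemma. After a fall, $g\in M(\zeta s_i)$ with $\zeta s_i\in\alpha v+\Q^N$ and $g_v=0$, so $g=0$ by the lemma. This is part~3. If two paths end at $(\tau,\zeta,v,\sigma)$, the difference of their polynomials lies in $M(\zeta)$ and has no term in $x^v$, so it too is zero.

Finally, $J_{v,\tau}$ is defined for every pair $(v,\tau)$, by Proposition~\ref{prop:vertices}. By part~1 this family is unitriangular with respect to the basis $(x^{v,\tau})$. Only finitely many vectors lie below a given $v$, so the family is a basis.
\end{proof}

Operators with a common eigenbasis commute, so the starting point of \cite{Gr,Du} becomes a consequence here, as it does in \cite{KS} for scalar polynomials.

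\begin{Corollary}
The operators $\xi_1,\dots,\xi_N$ commute on $M_\lambda$.
\end{Corollary}

\begin{Example}
Let $\lambda=[2,1]$. The two tableaux $\tau=\tau_\lambda$ and $\tau'$ have content vectors $[1,-1,0]$ and $[-1,1,0]$. Put $w_\pm=\tau'\pm\frac12\tau$. By \eqref{eq:young}, $s_1$ exchanges $\tau$ and $w_+$ and negates $w_-$, while $s_2$ exchanges $w_+$ and $w_-$ and negates $\tau$. Along the path $[\Psi,s_2,s_1]$ the vector $\zeta$ takes the values
\[
[1,-1,0]\xrightarrow{\ \Psi\ }[-1,0,\alpha+1]\xrightarrow{\ s_2\ }[-1,\alpha+1,0]\xrightarrow{\ s_1\ }[\alpha+1,-1,0],
\]
and the polynomials are
\begin{align*}
J_{001,\tau}&=x_3\otimes w_-,\\
J_{010,\tau}&=x_2\otimes w_++\tfrac1{\alpha+1}\,x_3\otimes w_-,\\
J_{100,\tau}&=x_1\otimes\tau+\tfrac1{\alpha+2}\,(x_2\otimes w_+-x_3\otimes w_-).
\end{align*}
The proof follows only the first term of each line. From the last vertex $s_2$ is a fall, acting by $s_2+1$. The single equation $\tau(s_2+1)=0$ implies that $J_{100,\tau}(s_2+1)=0$, as the formula confirms.
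\end{Example}

\section{Conclusion}

The proof uses two classical computations, both carried out above: the intertwining relations of Proposition~\ref{prop:rel}, and the fact \eqref{eq:block} that the $\xi_i$ do not raise exponents. The second is the easy part of the triangularity theorems of Opdam \cite{Op} and Griffeth \cite[Theorem~5.1]{Gr}. Griffeth also recovers $v$ from the eigenvalues by comparing coefficients of a parameter, once the diagonal entries have been computed. The change made here is to apply transcendence to the blocks $A_{u,i}$ without computing them, and to use the resulting lemma inside the induction along a path.

Compared with \cite{Gr,Du}, this removes the commutativity theorem, the diagonalization of the blocks, the simplicity of the spectrum and the separate existence proof. Compared with \cite{DL}, it removes the simplicity of the spectrum and the propagation of leading monomials, and so closes the gap shown in Example~\ref{ex:order}. Jumps and falls become one computation, namely Young's formula applied to a single coefficient.

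\end{document}
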